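\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\newcommand{\infspec}{\operatorname{inf\,spec}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\al}{\alpha}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ow}{{\mathcal O}}
\newcommand{\ora}{|0\rangle}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
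\newcommand{\one}{\mathbf 1}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for enhanced binding]
{The threshold for enhanced binding in non-relativistic QED at weak and
strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinless particle in an attractive short-range potential $\lambda V$ is
coupled to the photon field, without dipole approximation. For every value of
the fine structure constant $\al$, a ground state exists if and only if
$\lambda$ exceeds a threshold $\lc(\al)>0$. We find the exact first-order term
of $\lc$ as $\al\to0$ and its exact leading term, of order $1/\al$, as
$\al\to\infty$. In particular, arbitrarily shallow potentials bind at strong
coupling. The strong-coupling constant differs from the one given by the dipole
approximation.
\end{abstract}

\maketitle

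\section{INTRODUCTION AND MAIN RESULTS}

\noindent We first fix the potentials. Our standing hypothesis is that
(i) $V\in L^{3/2}(\R^3)$, $V\le0$ and $V\ne0$. To deduce the existence of a
ground state from binding we also require that (ii) $V(x)\to0$ as
$|x|\to\infty$. We put $W=-V$ and write $B[f]$ for the quadratic form of an
operator $B$.

The Schr\"odinger operator $p^2+\lambda V$, $p=-i\nabla$, has negative spectrum
exactly when $\lambda$ exceeds
\[
\lambda_0=\inf_f\ \|\nabla f\|^2/W[f]\;>0 .
\]
The form $W[\cdot]$ is compact on the homogeneous Sobolev space
$\dot H^1(\R^3)$. Its largest eigenvalue is simple, since the Birman--Schwinger
kernel is positive. Hence the infimum is attained at a positive
$u\in\dot H^1$, which we normalize by $\|\nabla u\|=1$, and for some $c>0$
\begin{equation}\label{gap}
\|\nabla f\|^2-\lambda_0W[f]\ge c\,\|\nabla f^\perp\|^2 ,
\end{equation}
where $f^\perp$ is the part of $f$ orthogonal to $u$ in $\dot H^1$.

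With the radiation field the system is described by the \emph{Pauli--Fierz
operator}
\begin{equation}\label{PF}
H_\al^V=(p+\as\,A(x))^2+\Hf+\lambda V
\end{equation}
on $L^2(\R^3)\otimes\F$, where $\F$ is the photon Fock space. Let
$E_0=\infspec H^0_\al$ be the self-energy. The \emph{binding threshold} is
\[
\lc(\al)=\inf\{\lambda>0:\ \infspec H_\al^V<E_0\}.
\]
Griesemer, Lieb and Loss \cite[Theorem 2.1]{GLL} proved, for all values of
$\al$ and of the ultraviolet cutoff, that $\infspec H^V_\al<E_0$ implies the
existence of a ground state if $V$ is infinitesimally form bounded and vanishes
at infinity. Thus enhanced binding occurs when $\lc(\al)<\lambda_0$.

\vskip6pt
For small $\al$ the effect was found by Hainzl, Vougalter and Vugalter
\cite{HVV}, and with spin in \cite{CH,CVV}. Catto, Exner and Hainzl \cite{CEH}
showed that $\lambda_0-\lc$ is at least of order $\al$ for two classes of
regular potentials. Barbaroux, Linde and Vugalter \cite{BLV} obtained such a
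bound, with an explicit constant, for more general potentials and also with
spin. In the opposite direction, Benguria and Vugalter \cite{BV} proved that
$\lc(\al)\to\lambda_0$ as $\al\to0$. K\"onenberg and Matte \cite{KM}, working
with spin, established the strict inequality $\lc(\al)<\lambda_0$ for all $\al$
and all cutoffs.

For large $\al$, Hiroshima and Spohn \cite{HiSp} proved binding by shallow
potentials in the dipole approximation, where $A(x)$ is replaced by $A(0)$. A
regime without ground state for that model is given in \cite{HSS}. Betz, Schmidt
and Sellke \cite{BSS} treat a linearly coupled scalar field. For the operator
\eqref{PF} it was, as far as we know, open whether $\lc(\al)$ tends to zero.

\vskip6pt
In this paper we determine the asymptotics of $\lc$ at both ends of the range
of $\al$. The difficulty with lower bounds on $\lc$ is that they tolerate no
error in $E_0$, which is known only approximately. We get around this with an
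exact inequality for the mass shell, Lemma~\ref{lem:sub}. It transfers estimates
from large momenta, where the error in $E_0$ is harmless, to arbitrarily small
ones. For the Fr\"ohlich polaron this role is played by Polzer's theorem
\cite{Po} that the energy is concave in $P^2$, combined with the bounds of
Brooks and Seiringer \cite{BS}.

\vskip6pt
Our units are those of \cite{CEH}, so $\hbar=c=1$ and the bare mass is
$\frac12$. The cutoff $\Lambda>0$ is fixed but arbitrary. The one-photon space
consists of the $f\in L^2(\R^3;\C^3)$ with $k\cdot f(k)=0$. We write $\ora$ for
the vacuum, $\phi(f)=a(f)+a^*(f)$, $\omega(k)=|k|$,
$\Hf=d\Gamma(\omega)$ and $\Pf=d\Gamma(k)$. Scalar products are antilinear in
the first entry. The vector potential is
\[
A_j(x)=\phi(e^{-ik\cdot x}G_j),\qquad
G_j(k)=\frac{\one_{|k|\le\Lambda}}{2\pi|k|^{1/2}}
\Big(e_j-\frac{k_j\,k}{|k|^2}\Big),
\]
and for $s>-2$
\begin{equation}\label{Ms}
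\langle G_j,\omega^sG_l\rangle=\delta_{jl}M_s,\qquad
M_s=\frac{2\Lambda^{s+2}}{3\pi(s+2)} .
\end{equation}
We often use the bounds $|\Pf|\le\Hf$ and
$\|a(f)\psi\|^2\le\|\omega^{-1/2}f\|^2\Hf[\psi]$.

After conjugation with $e^{i\Pf\cdot x}$, the operator \eqref{PF} becomes
$H-\lambda W$, where $H=H(p)$ and
\[
H(P)=\Pi(P)^2+\Hf,\qquad \Pi(P)=P-\Pf+\as\,A,\qquad A=A(0).
\]
All these operators are defined through their forms. The form domain of $H(P)$
is $\Q=\mathcal D(|\Pf|)\cap\mathcal D(\Hf^{1/2})$. The mass shell
$E(P)=\infspec H(P)$ is rotation invariant. It is continuous because
$E(P)-P^2$ is concave, and $E(0)=E_0$ (see Lemma~\ref{lem:sub}). The ratio
$m(\al)$ of the effective to the bare mass is defined by
\begin{equation}\label{mass}
\frac1{m(\al)}=\lim_{P\to0}\frac{E(P)-E_0}{P^2}.
\end{equation}

\vskip6pt
Our results are the following.

\begin{thm}\label{th1}
Assume (i) and (ii). For every $\al>0$ we have $0<\lc(\al)\le\lambda_0$, and
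$H_\al^V$ has a ground state if and only if $\lambda>\lc(\al)$. Moreover, the
limit \eqref{mass} exists and $1\le m(\al)<\infty$.
\end{thm}

\begin{thm}\label{th2}
Assume (i). As $\al\to0$,
\[
\lc(\al)=\lambda_0\big(1-\eta\,\al+o(\al)\big),
\]
where $\eta\in(0,\frac{8\Lambda}{3\pi}]$ is given by
\begin{equation}\label{eta}
\eta=4\sum_{j,l=1}^3\int G_j(k)\cdot G_l(k)\,
\big\langle p_ju,\big((p-k)^2+\lambda_0V+|k|\big)^{-1}p_lu\big\rangle\,dk .
\end{equation}
\end{thm}

\begin{thm}\label{th3}
Assume (i). Then
\[
\lim_{\al\to\infty}\al\,\lc(\al)=\frac{\lambda_0}{\mu}
\qquad\text{and}\qquad
\lim_{\al\to\infty}\frac{m(\al)}{\al}=\mu ,
\]
where
\begin{equation}\label{mu}
\mu=4\Big(M_{-1}-\frac{M_1^2}{6M_1+M_3}\Big)
=\frac{8\Lambda}{3\pi}\cdot\frac{90+4\Lambda^2}{90+9\Lambda^2}.
\end{equation}
\end{thm}

\begin{rem}
Both classes of potentials in \cite{CEH} satisfy (i) and (ii). The theorem there
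gives a ground state for $\lambda_0(1-g(\al))<\lambda\le\lambda_0$ and small
$\al$. By our results the optimal choice of $g$ is $1-\lc/\lambda_0$, for every
$\al$. It equals $\eta\al+o(\al)$ at weak coupling. For the cutoff $\Lambda=1$
of \cite{CEH}, it equals $1-\frac{297\pi}{752}\al^{-1}+o(\al^{-1})$ at strong
coupling.
\end{rem}

\begin{rem}
The lower bound on $\lc$ in Section 2 is uniform for bounded $\al$. Hence
$\lc(\al)$ lies between two positive multiples of $(1+\al)^{-1}$ on the whole
half-line. For small $\lambda$, the passage from no ground state to a ground
state takes place at $\al=(1+o(1))\lambda_0/(\mu\lambda)$.
\end{rem}

\begin{rem}
In the dipole approximation the mass ratio is $1+\frac{8\Lambda}{3\pi}\al$,
see \cite{HiSp}. So that approximation predicts the right power of $\al$ but the
wrong constant. The heuristic reason is this. The particle oscillates over
distances of order $\al^{-1/4}$, and therefore responds diamagnetically to the
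gradient of its own magnetic field, with a strength of order
$\al\,(\al^{-1/4})^4=1$. Lemma~\ref{lem:mag} makes this response precise.
\end{rem}

\begin{rem}
Futakuchi \cite{Fu} recently proved that the effective mass grows at least like
$\as$ at fixed cutoff. He lists the true rate, and finiteness for all $\al$, as
open. Theorems \ref{th1} and \ref{th3} answer both questions. His main subject,
the limit $\Lambda\to\infty$, is not considered here.
\end{rem}

\begin{rem}
We do not prove that $\lc$ is monotone in $\al$. Unlike \cite{BLV,KM}, we do not
treat spin, because Lemma~\ref{lem:sub} rests on a positivity property of the
spinless model.
\end{rem}

\section{PROOF OF THEOREM 1}

\noindent Put $K=H-E_0$ and $K(P)=H(P)-E_0$, so that
\begin{equation}\label{var}
\lc(\al)=\inf_\Psi\ K[\Psi]/W[\Psi].
\end{equation}
The diamagnetic inequality $H[\Psi]\ge\int|\nabla\|\Psi(x)\|_\F|^2dx$ gives
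\begin{equation}\label{dia}
\lambda_0W\le H .
\end{equation}

Let $\hh$ be the real space of one-photon functions with
$f(-k)=\overline{f(k)}$. Following Hiroshima \cite{Hi}, we realize $\F$ as the
$L^2$-space of a Gaussian measure in such a way that $\ora=1$ and the commuting
operators $\phi(if)$, $f\in\hh$, act by multiplication. Positivity and absolute
values refer to this representation. We quote two facts, valid for all $\al$ and
$\Lambda$. The operator $H(0)$ has a normalized ground state $\psi_0$
\cite[Theorem 2]{HaSi}. The semigroup $e^{-tH(0)}$ improves positivity
\cite[Section 3]{Hi}, so we may take $\psi_0>0$ almost everywhere.

\begin{lem}\label{lem:sub}
For every $P\in\R^3$ and every integer $n\ge1$,
\begin{equation}\label{sub}
0\le E(nP)-E(0)\le n^2\big(E(P)-E(0)\big).
\end{equation}
Moreover $H[|\Psi|]\le H[\Psi]$, and $(K+s)^{-1}$ preserves positivity for
$s>0$.
\end{lem}

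\begin{proof}
The operators $e^{-t\Hf}$ and $e^{-itP_{{\rm f},j}}$ preserve positivity, being
second quantizations of contractions of $\hh$ \cite[Chapter I]{Si}. So does
$e^{i\phi(f)}$ for $f\in\hh$, since it shifts the Gaussian variables and maps
$1$ to a positive function. Differentiation on $\mathcal D(\Hf)$ shows that
\[
e^{it\Pi_j(0)}=\exp\Big(i\as\,\phi\Big(\int_0^te^{-isk_j}G_j\,ds\Big)\Big)\,
e^{-itP_{{\rm f},j}} ,
\]
so this group preserves positivity too.

Let $\nu(z)=z^n/|z|^{n-1}$, $\nu(0)=0$, a Lipschitz map of $\C$. Since
$1-\cos n\theta\le n^2(1-\cos\theta)$, we have
\[
\re\,\overline{\nu(z)}\,\nu(w)+(n^2-1)|z||w|\ge n^2\re\,\bar zw .
\]
If $T$ is bounded and preserves positivity, and $\theta\in\R$, it follows that
\begin{multline}\label{T}
\re\langle\nu(\psi),(1-e^{in\theta}T)\nu(\psi)\rangle
+(n^2-1)\langle|\psi|,(1-T)|\psi|\rangle\\
\le n^2\re\langle\psi,(1-e^{i\theta}T)\psi\rangle .
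\end{multline}
Indeed, for a simple function $\psi=\sum_r z_r\one_{S_r}$ we apply the scalar
inequality to $z=z_r$, $w=e^{i\theta}z_{r'}$ and sum with the weights
$\langle\one_{S_r},T\one_{S_{r'}}\rangle\ge0$. The general case follows by
continuity.

Let $\psi\in\Q$. In \eqref{T} take $T=e^{it\Pi_j(0)}$ and $\theta=tP_j$, divide
by $t^2/2$ and let $t\to0$. Then take $T=e^{-t\Hf}$ and $\theta=0$, divide by
$t$ and let $t\downarrow0$. By the spectral theorem, $\nu(\psi)$ and $|\psi|$
belong to $\Q$ when $n\ge2$, and the sum of the four inequalities is
\[
H(nP)[\nu(\psi)]+(n^2-1)\,H(0)[|\psi|]\le n^2H(P)[\psi].
\]
The three vectors have the same norm, so $E(nP)+(n^2-1)E(0)\le n^2E(P)$. This is
the upper bound in \eqref{sub}. Dividing by $n^2$ and letting $n\to\infty$ we
recover the known inequality $E(P)\ge E(0)$.

On the full space the groups $e^{it\Pi_j(p)}=e^{itp_j}\otimes e^{it\Pi_j(0)}$
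preserve positivity. The same limits, applied to
$\re\langle\Psi,T\Psi\rangle\le\langle|\Psi|,T|\Psi|\rangle$, give
$H[|\Psi|]\le H[\Psi]$. The last claim is then the Beurling--Deny criterion
\cite[Theorem XIII.50]{RS}.
\end{proof}

\begin{lem}\label{lem:low}
Let $R,\Delta,m>0$. Suppose that $E(P)-E_0\ge P^2/m$ for $R\le|P|\le2R$, and that
$E(P)-E_0\ge\Delta$ for $|P|\ge R$. Then $E(P)-E_0\ge P^2/m$ for all $|P|\le2R$,
and
\[
\lc(\al)\ge\frac{\lambda_0}{m+1+E_0/\Delta}\,.
\]
\end{lem}

\begin{proof}
If $0<|P|<R$, choose $n$ with $R\le n|P|\le2R$ and use \eqref{sub}. For the
second claim write $\Psi=\Psi_1+\Psi_2$ with $\Psi_1=\one(|p|\le R)\Psi$. Then
$K[\Psi]=K[\Psi_1]+K[\Psi_2]$, and by \eqref{dia}
\[
\lambda_0W[\Psi_1]\le\|p\Psi_1\|^2\le mK[\Psi_1],\qquad
\lambda_0W[\Psi_2]\le H[\Psi_2]\le(1+E_0/\Delta)K[\Psi_2].
\]
Apply the triangle inequality for $W[\cdot]^{1/2}$ and Cauchy--Schwarz.
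\end{proof}

We can now prove the theorem. The vacuum gives $E_0\le3M_0\al$. Taking
expectations in $P=\Pi(P)+\Pf-\as A$ gives
$|P|\le C\sqrt{(1+\al)E(P)}+E(P)$. For $\al$ in a bounded set we can therefore
fix $R$ such that $E(P)\ge E_0+1$ for $|P|\ge R$. Lemma~\ref{lem:low} applies
with $\Delta=1$ and $m=4R^2$. It shows that $\lc>0$ and that $E(P)>E_0$ for
$P\ne0$.

Since $K(P)[\psi_0]=2P\cdot\langle\psi_0,\Pi(0)\psi_0\rangle+P^2$ is
nonnegative for all $P$, we have
\begin{equation}\label{rest}
\langle\psi_0,\Pi(0)\psi_0\rangle=0,\qquad K(P)[\psi_0]=P^2 .
\end{equation}
Thus $K[f\otimes\psi_0]=\|\nabla f\|^2$, and $\lc\le\lambda_0$. The quotient
$(E(P)-E_0)/P^2$ takes values in $(0,1]$. Given $P_0\ne0$, apply \eqref{sub} with
$n=\lfloor|P_0|/|P|\rfloor$ and let $P\to0$. By continuity and rotation
invariance, the lower limit of the quotient at $0$ is at least its value at
$P_0$. Hence the limit \eqref{mass} exists and equals the supremum of the
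quotient, and $1\le m(\al)<\infty$.

For $\lambda>\lc$ a ground state exists by the theorem of \cite{GLL} quoted
above. Let $\lambda\le\lc$ and suppose that $\Psi$ is a ground state. Its energy
is $E_0$, and by Lemma~\ref{lem:sub} we may assume $\Psi\ge0$. We have
$K\Psi=\lambda W\Psi$ in the sense of forms, and $\lambda W\Psi\neq0$ because
$K$ has no kernel. So $\varphi=\one_{|x|\le r}\min(\lambda W,1)\Psi$ is nonzero
for large $r$. For $s>0$,
\[
\Psi=(K+s)^{-1}(\lambda W\Psi+s\Psi)\ge(K+s)^{-1}\varphi\ge0 ,
\]
as one sees by testing the equation with $(K+s)^{-1}\Phi$, $\Phi\ge0$.

The Fourier transform $\hat\varphi(P)\in\F$ is continuous in $P$, and
$c=\langle\psi_0,\hat\varphi(0)\rangle>0$. Let $\Theta_P$ be the spectral
projection of $K(P)$ for $[0,nP^2]$. By \eqref{rest},
$\|\psi_0-\Theta_P\psi_0\|^2\le1/n$. For large $n$ and small $|P|$, say
$|P|\le\delta$, we thus have
$\|\Theta_P\hat\varphi(P)\|\ge|\langle\Theta_P\psi_0,\hat\varphi(P)\rangle|\ge c/2$.
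Consequently
\[
\|\Psi\|^2\ge\int\|(K(P)+s)^{-1}\hat\varphi(P)\|^2\,dP
\ge\frac{c^2}4\int_{|P|\le\delta}\frac{dP}{(nP^2+s)^2}.
\]
The right-hand side diverges as $s\to0$. This contradiction proves
Theorem~\ref{th1}.\qed

\section{PROOF OF THEOREM 2}

\noindent In this section $\al$ is small, and constants $C$ depend only on $V$
and $\Lambda$. We write $v=p-\Pf$, $D_j=a(G_j)$, and
\[
h_\kappa=(p-\kappa)^2-\lambda_0W\ge0,\qquad h=h_0,\qquad
L=v^2-\lambda_0W+\Hf .
\]
Since $W$ is infinitesimally form bounded,
\begin{equation}\label{inf}
\lambda_0W\le h_\kappa+C,\qquad (p-\kappa)^2\le2h_\kappa+C .
\end{equation}
The bounds $0<\eta\le4M_{-1}=\frac{8\Lambda}{3\pi}$ follow from
$0<(h_k+|k|)^{-1}\le|k|^{-1}$. We need three lemmata.

\begin{lem}\label{lem:apriori}
On the full space and in each fibre,
\begin{align}
K[\Psi]&\ge\|v\Psi\|^2+(1-C\as)\Hf[\Psi]+4\as\re\langle v\Psi,D\Psi\rangle
-C\al^{3/2}\|\Psi\|^2,\label{w1}\\
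K&\ge(1-C\al)\,v^2+\tfrac12\Hf-C\al^{3/2}.\label{w2}
\end{align}
Furthermore,
\begin{equation}\label{w3}
E(P)-E_0\ge(1-C\al)P^2\qquad\text{for }|P|\le\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
By transversality, $\re\langle v\Psi,A\Psi\rangle=2\re\langle v\Psi,D\Psi\rangle$.
From $\|A\Psi\|\ge\sqrt{3M_0}\,\|\Psi\|-\|D\Psi\|$ we get
\begin{align*}
\al\|A\Psi\|^2&\ge3M_0\al\|\Psi\|^2-C\al\|\Psi\|\,\|D\Psi\|\\
&\ge(3M_0\al-C\al^{3/2})\|\Psi\|^2-C\as\,\Hf[\Psi].
\end{align*}
Together with $E_0\le3M_0\al$ this gives \eqref{w1}, and \eqref{w2} follows by
Cauchy--Schwarz. For $|P|\le\frac14$ we have $(P-\Pf)^2+\frac12\Hf\ge P^2$. So
\eqref{w2} implies \eqref{w3} for $\frac18\le|P|\le\frac14$, and \eqref{sub}
extends it to smaller $P$.
\end{proof}

For $0<\sigma<\Lambda$ and $\varphi\in\Ran\one(\Hf<\sigma)$ define
\[
\Xi(\varphi)=\sum_jp_ju\otimes a^*(G_j^\sigma)\varphi,\qquad
G_j^\sigma=\one_{|k|\ge\sigma}G_j .
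\]
This vector contains exactly one photon with $|k|\ge\sigma$.

\begin{lem}\label{lem:Xi}
There is a function $r(\sigma)$, tending to zero with $\sigma$, such that
\[
\big|\,4\langle\Xi(\varphi),L^{-1}\Xi(\varphi)\rangle-\eta\|\varphi\|^2\big|
\le r(\sigma)\|\varphi\|^2 .
\]
\end{lem}

\begin{proof}
The first term equals $\langle\varphi,\eta_\sigma(\Pf,\Hf)\varphi\rangle$. Here
$\eta_\sigma(\kappa,s)$ is the integral \eqref{eta}, restricted to
$|k|\ge\sigma$, with $h_k+|k|$ replaced by $h_{k+\kappa}+|k|+s$. The integrand is
continuous in $(\kappa,s)$ and bounded by $C|k|^{-2}$. By dominated convergence,
$\eta_\sigma(\kappa,s)\to\eta$ as $\sigma\to0$, uniformly in
$|\kappa|\le s\le\sigma$.
\end{proof}

For $0<\delta\le\frac14$ let $f_<=\one(|p|\le\delta)f$ and $f_>=f-f_<$. For
$0<\gamma\le\frac14$ and $|\kappa|\le s$ consider on $H^1(\R^3)$ the form
\[
\ell_{\kappa,s}[f]=\|pf_<\|^2+\|(p-\kappa)f_>\|^2+\gamma s\|f_>\|^2-\lambda_0W[f].
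\]

\begin{lem}\label{lem:ell}
If $\sigma$ is small enough, depending on $\gamma$, and $\delta$ is small enough,
depending on $\gamma$ and $\sigma$, then
\[
\ell_{\kappa,s}[f]\ge
\begin{cases}
\frac12h[f]&\text{for }s<\sigma,\\[2pt]
\frac12\|pf_<\|^2+(1-\gamma)h_\kappa[f_>]&\text{for }s\ge\sigma.
\end{cases}
\]
\end{lem}

\begin{proof}
Multiply $f$ by a phase so that its component along $u$ is real. By \eqref{gap},
$\|\nabla\im f\|^2\le Ch[f]$. The map $f\mapsto f_>$ commutes with complex
conjugation, so
\[
|\langle f_>,pf_>\rangle|=2|\langle\re f_>,\nabla\im f_>\rangle|
\le C\|f_>\|\,h[f]^{1/2}.
\]
Therefore
\begin{align*}
\ell_{\kappa,s}[f]&\ge h[f]-2\kappa\cdot\langle f_>,pf_>\rangle+\gamma s\|f_>\|^2\\
&\ge\tfrac12h[f]+(\gamma s-Cs^2)\|f_>\|^2,
\end{align*}
which settles the first case.

For $s\ge\sigma$ we use $W[f]\le(1+t)W[f_>]+(1+t^{-1})W[f_<]$. By \eqref{inf} we
can fix $t>0$ with $t\lambda_0W\le\gamma h_\kappa+\gamma\sigma$. The projections
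$\one(|p|\le\delta)$ tend strongly to zero on $\dot H^1$, and the form $W$ is
compact there. Hence $(1+t^{-1})\lambda_0W[f_<]\le\frac12\|pf_<\|^2$ for small
$\delta$, and the second case follows.
\end{proof}

\emph{The upper bound.} As in \cite{CVV,BLV}, we add one photon to a state built
on $\psi_0$. Fix $\sigma$, and put $\varphi=\one(\Hf<\sigma)\psi_0$ and
$\Phi=-2L^{-1}\Xi(\varphi)$. By \eqref{w2},
$\|\Pf\psi_0\|^2+\Hf[\psi_0]=\Ow(\al^{3/2})$. Thus, as $\al\to0$,
\begin{equation}\label{w4}
\|\varphi\|\to1,\qquad\|\al^{-1/2}\Pi_j(0)\psi_0-a^*(G_j)\varphi\|\to0 .
\end{equation}
The quantities $\|\Phi\|$, $\|p\Phi\|$ and $\|\Hf\Phi\|$ stay bounded, so
$(K-\lambda_0W)[\Phi]=L[\Phi]+o(1)$.

Let $\Psi=f\otimes\psi_0+\as\,\Phi$ with $f\in C_0^\infty(\R^3)$. We have
$K-\lambda_0W=K(0)+2p\cdot\Pi(0)+h$ and $K(0)\psi_0=0$. Let $f\to u$ in
$\dot H^1$ at fixed $\al$. Then $h[f]\to0$, and by \eqref{rest} the quantity
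$(K-\lambda_0W)[\Psi]$ converges to
\[
4\as\,\re\sum_j\langle p_ju\otimes\Pi_j(0)\psi_0,\Phi\rangle
+\al\,(K-\lambda_0W)[\Phi].
\]
Only the part of $a^*(G_j)\varphi$ with a photon in $|k|\ge\sigma$ contributes.
By \eqref{w4} the last expression therefore equals
\[
\al\big(4\re\langle\Xi(\varphi),\Phi\rangle+L[\Phi]+o(1)\big)
=-\al\big(4\langle\Xi(\varphi),L^{-1}\Xi(\varphi)\rangle+o(1)\big).
\]
In the same limit $\lambda_0W[\Psi]$ tends to $1+\Ow(\as)$. Since $\sigma$ is
arbitrary, \eqref{var} and Lemma~\ref{lem:Xi} give
$\lc\le\lambda_0(1-\eta\al+o(\al))$.

\vskip6pt
\emph{The lower bound.} Fix $\gamma,\sigma,\delta$ as in Lemma~\ref{lem:ell}. The
constants $C$ do not depend on these parameters, but the $o$-terms and the
required smallness of $\al$ may. By the upper bound it suffices to consider
vectors $\Psi$, depending on $\al$, with $\lambda_0W[\Psi]=1$ and $K[\Psi]\le1$.

We have $K[\Psi]=K[\Psi_<]+K[\Psi_>]$. On the range of $\one(|p|>\delta)$ we have
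$|v|+\Hf\ge\delta$, hence $v^2+\Hf\ge\delta^2/4$. So \eqref{w2} and \eqref{w3}
give
\[
\|p\Psi_<\|^2+\|v\Psi_>\|^2+\Hf[\Psi_>]\le3,\qquad\al^{3/2}\|\Psi_>\|^2=o(\al).
\]
Put $\Psi'=\one(\Hf<\sigma)\Psi$ and $\Psi''=\Psi-\Psi'$. Apply \eqref{w3} to
$\Psi_<$ and \eqref{w1} to $\Psi_>$. Then apply Lemma~\ref{lem:ell} at fixed
photon momenta, with $(\kappa,s)=(\Pf,\Hf)$. The result is
\begin{equation}\label{w5}
K[\Psi]-1\ge S+4\as\re\langle v\Psi_>,D\Psi_>\rangle-C\al\|p\Psi_<\|^2-o(\al),
\end{equation}
where
\[
S=\tfrac12h[\Psi']+\tfrac12\|p\Psi''_<\|^2
+(1-2\gamma)\big(L[\Psi''_>]+\Hf[\Psi'_>]\big)\ge\tfrac12\Hf[\Psi_>].
\]
The left-hand side of \eqref{w5} is nonpositive, and the cross term is at least
$-C\sqrt{\al S}$. Hence $S\le C\al$.

This has the following consequences as $\al\to0$. First,
$\|\Psi_>''\|^2\le C\al/\sigma$, so $\|v\Psi''_>\|\to0$ by \eqref{inf}. Since
also $\|p\Psi''_<\|\to0$, we get $W[\Psi'']\to0$ and $\lambda_0W[\Psi']\to1$.
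Next, $h[\Psi']\to0$ and \eqref{gap} yield
\[
p\Psi'=pu\otimes\varphi+o(1),\qquad\varphi\in\Ran\one(\Hf<\sigma),\qquad
\|\varphi\|\to1,
\]
where $\varphi=\int\nabla u\cdot\nabla\Psi'\,dx$. Finally,
$\|\Pf\Psi'_>\|^2\le\sigma\Hf[\Psi'_>]\to0$. Altogether
\[
v\Psi_>=pu_>\otimes\varphi+o(1),\qquad\|p\Psi_<\|=\|pu_<\|+o(1).
\]
Since $\|D\Psi_>\|\le C\as$ and
$\|a(G_j-G_j^\sigma)\Psi_>\|\le C\sqrt{\sigma\al}$, it follows that
\[
\re\langle v\Psi_>,D\Psi_>\rangle\ge\re\langle\Xi(\varphi),\Psi''_>\rangle
-\as\,\big(C\sqrt\sigma+o(1)\big).
\]
Insert this in \eqref{w5}, keep only $(1-2\gamma)L[\Psi''_>]$ from $S$, and
complete the square. By Lemma~\ref{lem:Xi},
\[
\liminf_{\al\to0}\frac{K[\Psi]-1}{\al}\ge-\frac{\eta+r(\sigma)}{1-2\gamma}
-C\sqrt\sigma-C\|pu_<\|^2 .
\]
Letting $\delta$, $\sigma$ and $\gamma$ tend to zero, in this order, proves
Theorem~\ref{th2}.\qed

\section{PROOF OF THEOREM 3}

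\noindent Let $\ep=\al^{-1/4}\le1$ and $\Omega=\sqrt{M_1}$. For the lower bound
we compute $E(P)$ at momenta of order $\al^{3/4}$, where only the leading term of
$E_0$ matters, and then use Lemma~\ref{lem:low}. For the upper bound we
construct a trial state. Constants depend only on $\Lambda$ and on the fixed
one-photon functions and polynomials involved.

Let $\dd$ be the set of $f\in\hh$ that vanish for $|k|>\Lambda$ and satisfy
$\omega^{-1/2}f\in L^2$. For $f\in\dd$ put $\partial_jf=-ik_jf\in\dd$. The
functions $G_j$ are even, and $\partial_j$ reverses parity. We begin with the
self-energy.

\begin{lem}\label{lem:self}
For $\al\ge1$ we have $E_0\le3\Omega\as+C\al^{5/12}$.
\end{lem}

\begin{proof}
Let $(f_r)$ be an orthonormal basis of the real span of the $\partial_mG_j$. In
the vacuum, the $\phi(G_j)$ and $\phi(f_r)$ are independent centred Gaussian
variables. With $\beta=\as/\Omega$ and $\beta'=\al^{1/3}$ consider the unit
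vector
\[
\Phi={\rm const}\cdot\exp\Big(-\frac\beta2\sum_j\phi(G_j)^2
-\frac{\beta'}2\sum_r\phi(f_r)^2\Big)\ora .
\]
In this state the variables are still independent, with variances at most
$1/(2\beta)$ and $1/(2\beta')$ respectively. Also $\|\phi(f)\Phi\|\le\|f\|$ for
all $f\in\hh$. Since
\[
a(k)\Phi=-\Big(\beta\sum_jG_j(k)\phi(G_j)+\beta'\sum_rf_r(k)\phi(f_r)\Big)\Phi ,
\]
we find $\Hf[\Phi]\le\frac32\Omega\as+C\al^{1/3}$. Moreover
$\al\|A(0)\Phi\|^2\le\frac32\Omega\as$, and a Taylor expansion of
$e^{-ik\cdot x}$ gives
\[
\|(A(x)-A(0))\Phi\|\le C(\al^{-1/6}|x|+|x|^2).
\]
Choose a normalized $\chi$ supported in $|x|\le\al^{-1/6}$ with
$\|\nabla\chi\|\le C\al^{1/6}$. In the original representation \eqref{PF},
\[
\|(p+\as A(x))\,\chi\otimes\Phi\|\le(\tfrac32\Omega\as)^{1/2}+C\al^{1/6},
\]
and the claim follows.
\end{proof}

In the fibre of momentum $P$ we introduce, for $f\in\dd$, the rescaled operators
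\[
\sP_j=\ep\,\Pi_j(P),\quad\sA(f)=\ep\,\phi(f),\quad
\sE(f)=-\tfrac\ep2\,\phi(if),\quad\sH=\ep^2H(P)+1 .
\]
Write $\sD_j=i[\sP_j,\,\cdot\,]$ and $F_{jl}=\partial_jG_l-\partial_lG_j$. The
canonical commutation relations give
\begin{equation}\label{ccr}
\begin{gathered}
\sD_j\sE(f)=\langle G_j,f\rangle+\ep\,\sE(\partial_jf),\qquad
\sD_j\phi(f)=\sA(\partial_jf),\qquad\sD_j\sP_l=\phi(F_{jl}),\\
[a(k),\sE(f)]=-\tfrac{i\ep}2f(k),\qquad
[\sA(f),\sE(g)]=-i\ep^2\langle f,g\rangle .
\end{gathered}
\end{equation}
Moreover $\sA(f)^2+\sE(f)^2\le C\sH$. Consider a bounded $C^1$ function, with
bounded gradient, of finitely many $\sE(f)$, or of finitely many $\phi(f)$. It
maps $\Q$ into itself, and its commutators with $\sP_j$ and $a(k)$ are given by
the chain rule. For exponentials this follows from the Weyl relations, and in
general by Fourier transformation and approximation. The next lemma, an
Agmon-type estimate, extends the rule to polynomials.

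\begin{lem}\label{lem:mom}
Let $\psi$ be a unit vector in the spectral subspace of $\ep^2H(P)$ for
$[0,3\Omega+1]$. Let $q$ be a polynomial in $\sE(f_1),\dots,\sE(f_n)$, and let
$g\in\dd$. Then $q\psi\in\Q$, the chain rule applies to it, and uniformly in
$\ep$, $P$ and $\psi$,
\[
\sH[q\psi]+\|q\,\sP_j\psi\|+\|q\,\sA(g)\psi\|\le C .
\]
\end{lem}

\begin{proof}
Let $w=w(\sE(f))$, where $w$ is positive, bounded and $C^1$, with
$|w'|\le\theta w$. For $\varphi$ in the domain of $\sH$, the chain rule gives the
localization formula
\begin{align*}
\sH[w\varphi]=\re\langle w\varphi,w\sH\varphi\rangle
&+\sum_j\big\|\big(\langle G_j,f\rangle+\ep\sE(\partial_jf)\big)w'\varphi\big\|^2\\
&+\tfrac14\ep^4\|\omega^{1/2}f\|^2\|w'\varphi\|^2 .
\end{align*}
The last two terms are at most $C\theta^2\sH[w\varphi]$. For a small $\theta$
depending only on $f$, we conclude that $\sH[w\varphi]^{1/2}\le2\|w\sH\varphi\|$.

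Take $w=\rho^r/(1+\zeta\rho^r)$ with $\rho(t)=(N^2+t^2)^{1/2}$, $N\ge r/\theta$
and $\zeta>0$. The spectral subspace is invariant under $\sH$. If $\sE(f)^r$ is
uniformly bounded on it, then $\sH[w\varphi]\le C\|\varphi\|^2$ there,
independently of $\zeta$. Letting $\zeta\to0$ shows that $\sE(f)^{r+1}$ is
uniformly bounded on it too. By induction this holds for all $r$.

Commuting $w$ with $\sP_j$, $\sA(g)$ and $a(k)$, we also get uniform bounds on
\[
\|\rho^r\sP_j\psi\|,\qquad\|\rho^r\sA(g)\psi\|,\qquad
\ep^2\int|k|\,\|\rho^ra(k)\psi\|^2\,dk .
\]
Since $|q|\le C\sum_i(1+|\sE(f_i)|)^r$ for some $r$, these bounds hold with $q$
in place of $\rho^r$. The remaining claims follow by cutting off $q$ and using
that the form of $\sH$ is closed.
\end{proof}

To leading order the system is a three-dimensional harmonic oscillator. Its
coordinates and annihilation operators are
\[
\xi_j=\sE(g_j),\quad g_j=\omega G_j/M_1,\qquad c_j=\sP_j-i\Omega\,\xi_j ,
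\]
and $\sD_j\xi_l=\delta_{jl}+\ep\sE(\partial_jg_l)$. For $\ep\le d^3\le1$ we call
$\psi$ \emph{$d$-admissible} if it is a unit vector in the spectral subspace of
$\ep^2H(P)$ for $[0,3\Omega+d^2]$. We abbreviate
$\langle B\rangle=\langle\psi,B\psi\rangle$ and
$\|c\psi\|^2=\sum_j\|c_j\psi\|^2$. Let $X$ be a centred Gaussian vector in $\R^3$
with covariance $\delta_{jl}/(2\Omega)$, and let $\langle\cdot\rangle_{\rm G}$
denote its expectation.

\begin{lem}\label{lem:osc}
Let $\psi$ be $d$-admissible. If $f\in\dd$ and $\|\omega^{-1/2}f\|=1$, then
\begin{equation}\label{osc}
\|c\psi\|^2+\tfrac14\|\sA(f)\psi\|^2\le d^2+Cd^3 .
\end{equation}
For every polynomial $q$, with $X(f)=\sum_j\langle G_j,f\rangle X_j$,
\begin{equation}\label{gauss}
\big\langle q(\sE(f_1),\dots,\sE(f_n))\big\rangle
=\big\langle q(X(f_1),\dots,X(f_n))\big\rangle_{\rm G}+\Ow(d).
\end{equation}
\end{lem}

\begin{proof}
For a finite orthonormal family $(b_r)$ in $\hh$ with $\omega^{1/2}b_r\in\dd$,
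Bessel's inequality gives
\[
\ep^2\Hf\ge\ep^2\sum_ra^*(\omega^{1/2}b_r)a(\omega^{1/2}b_r)
=\sum_r\Big(\tfrac14\sA(\omega^{1/2}b_r)^2+\sE(\omega^{1/2}b_r)^2\Big)-C\ep^2 .
\]
The sum of the $\sA$-terms and the sum of the $\sE$-terms each depend only on the
real span of the $b_r$. Let $f'\in\dd$ be orthogonal to the $G_j$, with
$\|\omega^{-1/2}f'\|=1$. The vectors $\Omega\omega^{-1/2}g_j$ and
$\omega^{-1/2}f'$ are then orthonormal. Choosing a span that contains them and
$\omega^{-1/2}f$, we obtain
\[
\ep^2\Hf\ge\Omega^2|\xi|^2+\sE(f')^2+\tfrac14\sA(f)^2-C\ep^2 .
\]
On the other hand,
$\|c\psi\|^2=\langle\sP^2+\Omega^2|\xi|^2\rangle-3\Omega+\Ow(\ep)$. This proves
\eqref{osc}, and also $\|\sE(f')\psi\|=\Ow(d)$.

The function $f_i-\sum_j\langle G_j,f_i\rangle g_j$ is orthogonal to all $G_l$.
By the last bound and Lemma~\ref{lem:mom}, we may replace $\sE(f_i)$ in
\eqref{gauss} by $\sum_j\langle G_j,f_i\rangle\xi_j$ at a cost $\Ow(d)$. Now let
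$S$ be a self-adjoint operator that commutes with $\xi_j$ and satisfies
$S\psi\in\Q$. Then
\begin{equation}\label{I1}
\langle\sD_jS\rangle=2\im\langle S\psi,\sP_j\psi\rangle
=2\Omega\langle\xi_jS\rangle+\Ow(d\,\|S\psi\|).
\end{equation}
For a real polynomial $S(\xi)$ this reads
$2\Omega\langle\xi_jS\rangle=\langle\partial S/\partial\xi_j\rangle+\Ow(d)$. Up
to the error, this is the recursion that determines the moments of $X$.
\end{proof}

Both bounds involve the polynomials
\[
Y_{jl}(X)=\delta_{jl}\big(|X|^2-\Omega^{-1}\big)-X_jX_l .
\]
For example, $Y_{11}=X_2^2+X_3^2-\Omega^{-1}$ has mean zero and variance
$\Omega^{-2}$, and $\langle Y_{21}^2\rangle_{\rm G}=\Omega^{-2}/4$. By symmetry,
\begin{equation}\label{Y}
\sum_j\langle Y_{jl}Y_{jm}\rangle_{\rm G}=\frac{3}{2M_1}\,\delta_{lm}.
\end{equation}
The following lemma is responsible for the deviation from the dipole
approximation. It says that a magnetic field with nonzero curl at the particle
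must excite the oscillator.

\begin{lem}\label{lem:mag}
If $\psi$ is $d$-admissible, then
\[
|\langle\sA(\omega^2G_1)\rangle|\le\sqrt{24M_1}\,\|c\psi\|+Cd^{5/4}.
\]
\end{lem}

\begin{proof}
Fix $j\in\{2,3\}$ and put $b=\phi(F_{j1})$. By parity, $b$ commutes with all
$\xi_l$. By \eqref{ccr},
$i[c_j,c_1]=b-i\Omega\ep\,\sE(\partial_jg_1-\partial_1g_j)$. Hence for
$\varphi\in\Q$
\begin{equation}\label{I2}
\langle\varphi,b\psi\rangle=i\langle c_j^*\varphi,c_1\psi\rangle
-i\langle c_1^*\varphi,c_j\psi\rangle+\Ow(\ep\|\varphi\|).
\end{equation}
We use this with $\varphi=S\psi$ for functions $S$ of $b$ and $\xi$. For these,
\begin{equation}\label{I3}
c_m^*S\psi=Sc_m\psi-i(\sD_mS)\psi+2i\Omega\,\xi_mS\psi .
\end{equation}

First take $S=\tanh b$. Then $\sD_mS=(1-\tanh^2b)\,\sA(\partial_mF_{j1})$, so
\eqref{I3} is bounded in norm. From \eqref{I2} and \eqref{osc} we get
\begin{equation}\label{tanh}
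\|(\tanh b)\psi\|^2\le\langle b\tanh b\rangle=\Ow(d).
\end{equation}
Now \eqref{I1}, \eqref{tanh} and $\|\sA(\partial_jF_{j1})\psi\|=\Ow(d)$ give
\begin{equation}\label{m1}
\langle\sA(\partial_jF_{j1})\rangle=2\Omega\langle\xi_j\tanh b\rangle+\Ow(d^{3/2}).
\end{equation}

Next take $S=s(b)\xi_j$ with $s(t)=t^{-1}\tanh t$. Both $s$ and $s'$ are bounded,
and $|1-s(t)|\le|\tanh t|$. We have
\[
\sD_mS=s'(b)\,\sA(\partial_mF_{j1})\,\xi_j
+s(b)\big(\delta_{mj}+\ep\sE(\partial_mg_j)\big).
\]
For a real polynomial $q(\xi)$ we use
$\|q\varphi\|^2\le\|\varphi\|\,\|q^2\varphi\|$. Together with
Lemma~\ref{lem:mom}, \eqref{osc} and \eqref{tanh}, this yields
\[
\|\xi_jc_m\psi\|+\|\sA(\partial_mF_{j1})\xi_j\psi\|=\Ow(d^{1/2}),\qquad
\|q(\xi)(1-s(b))\psi\|=\Ow(d^{1/4}).
\]
Thus \eqref{I3} becomes
$c_m^*S\psi=i(2\Omega\xi_m\xi_j-\delta_{mj})\psi+\Ow(d^{1/4})$, and \eqref{I2}
gives
\begin{equation}\label{m2}
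\langle\xi_j\tanh b\rangle=\langle(2\Omega\xi_j^2-1)\psi,c_1\psi\rangle
-2\Omega\langle\xi_1\xi_j\psi,c_j\psi\rangle+\Ow(d^{5/4}).
\end{equation}

Insert \eqref{m2} in \eqref{m1} and sum over $j=2,3$. By transversality,
$\sum_j\partial_jF_{j1}=-\omega^2G_1$. We arrive at
\[
-\langle\sA(\omega^2G_1)\rangle
=4M_1\sum_{j=1}^3\langle Y_{j1}(\xi)\psi,c_j\psi\rangle+\Ow(d^{5/4}).
\]
The claim follows from Cauchy--Schwarz, \eqref{gauss} and \eqref{Y}, since
$16M_1^2\cdot\frac3{2M_1}=24M_1$.
\end{proof}

We are ready to prove the theorem. Put
\[
t=\frac{M_1}{6M_1+M_3},\qquad
N^2=\|\omega^{-1/2}(G_1-t\omega^2G_1)\|^2=M_{-1}-2tM_1+t^2M_3 .
\]
Then
\begin{equation}\label{mu2}
4N^2+24M_1t^2=4(M_{-1}-tM_1)=\mu .
\end{equation}

\emph{The lower bound.} Suppose that $\ep\le d^3\le1$ and
$\ep^2E(P)<3\Omega+d^2$. Then there is a $d$-admissible vector $\psi$. By
rotation invariance we may take $P=(|P|,0,0)$. We take expectations in the
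identity
\[
\ep^2\sP_1=\ep^3|P|-\ep^3P_{{\rm f},1}+\sA(G_1)
\]
and use $|\Pf|\le\Hf\le\ep^{-2}\sH$. This gives
$\ep^3|P|=-\langle\sA(G_1)\rangle+\Ow(\ep)$. Write $G_1=Nf+t\omega^2G_1$, so that
$\|\omega^{-1/2}f\|=1$. Lemma~\ref{lem:mag}, Cauchy--Schwarz, \eqref{osc} and
\eqref{mu2} give
\begin{equation}\label{main}
\begin{split}
\ep^3|P|&\le N\|\sA(f)\psi\|+t\sqrt{24M_1}\,\|c\psi\|+Cd^{5/4}\\
&\le\sqrt\mu\,d+C'd^{5/4}.
\end{split}
\end{equation}

Let $\mu<\mu_1<\mu_2$. Fix $d_0\in(0,\frac12]$ so small that the right-hand side
of \eqref{main} is less than $\sqrt{\mu_1}\,d$ for $0<d\le2d_0$. For large $\al$
and $d_0\le d\le2d_0$, we have shown that
\[
\ep^3|P|\ge\sqrt{\mu_1}\,d\quad\Longrightarrow\quad\ep^2E(P)\ge3\Omega+d^2 .
\]
Put $R=\sqrt{\mu_1}\,d_0\,\ep^{-3}$, and recall from Lemma~\ref{lem:self} that
$\ep^2E_0\le3\Omega+o(1)$. The choices $d=\ep^3|P|/\sqrt{\mu_1}$ and $d=d_0$ give,
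for large $\al$,
\[
E(P)-E_0\ge\frac{P^2}{\mu_2\al}\quad(R\le|P|\le2R),\qquad
E(P)-E_0\ge\frac{d_0^2}{2\ep^2}\quad(|P|\ge R).
\]
So Lemma~\ref{lem:low} applies with $m=\mu_2\al$ and with $E_0/\Delta$ bounded.
Since $\mu_2>\mu$ is arbitrary,
\begin{equation}\label{lower}
\liminf_{\al\to\infty}\al\lc(\al)\ge\lambda_0/\mu,\qquad
\limsup_{\al\to\infty}m(\al)/\al\le\mu .
\end{equation}

\emph{The upper bound.} We use the states $e^{iP\cdot Z}\psi_0$, where $Z$ is a
function of the field. Such states, with other choices of $Z$, are used in
\cite{Fu} to bound the effective mass. Our $Z$ is a corrector in the sense of
homogenization theory: it is chosen so that $x+Z$ nearly commutes with the
velocity.

Let $y_l=\varrho(\omega)G_l$, where $\varrho$ is real and bounded and
$\langle G_1,y_1\rangle=1$. Then $\langle G_j,y_l\rangle=\delta_{jl}$. Put
$\tau=\langle G_1,\omega^2y_1\rangle$, and let $Z_l=\ep z_l$ with
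\[
z_l=-\sE(y_l)+\ep\sum_m\xi_m\,\sE(\partial_my_l)
+\ep^2\tau\,\xi_l\Big(\frac{|\xi|^2}{15}-\frac1{6\Omega}\Big).
\]
The $Z_l$ commute with each other. By Lemma~\ref{lem:self}, $\psi_0$ is
$d$-admissible for any fixed $d\le1$ once $\al$ is large. By Lemma~\ref{lem:mom}
and the chain rule, $e^{iP\cdot Z}\psi_0\in\Q$ and
\begin{multline}\label{Gamma}
K(P)[e^{iP\cdot Z}\psi_0]
=\sum_j\Big\|\sum_lP_l\,(\delta_{jl}+\sD_jz_l)\psi_0\Big\|^2\\
+\int|k|\,\big\|[a(k),P\cdot Z]\psi_0\big\|^2dk .
\end{multline}
Here the terms linear in $P$ must cancel, because the left-hand side is
nonnegative and vanishes at $P=0$.

We compute $\sD_jz_l$ from \eqref{ccr}. The terms of order $1$ and $\ep$ in
$\delta_{jl}+\sD_jz_l$ cancel, since $\langle G_j,y_l\rangle=\delta_{jl}$ and
$\langle G_j,\partial_my_l\rangle=0$. What remains is
$\delta_{jl}+\sD_jz_l=\ep^2U_{jl}+\ep^3q_{jl}$, where $q_{jl}$ is a fixed
polynomial in field operators $\sE(\cdot)$ and
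\[
U_{jl}=\sum_m\Big(\sE(\partial_jg_m)\sE(\partial_my_l)
+\xi_m\sE(\partial_j\partial_my_l)\Big)
+\tau\Big(\frac{\delta_{jl}|\xi|^2+2\xi_j\xi_l}{15}
-\frac{\delta_{jl}}{6\Omega}\Big).
\]
By \eqref{gauss}, in the limit $\al\to\infty$ we may replace each $\sE(f)$ by
$X(f)$ in expectation values. The first product then vanishes by parity. For the
second, averaging over the direction of $k$ gives
\[
\langle G_n,\partial_j\partial_my_l\rangle
=-\frac\tau{10}\big(4\delta_{jm}\delta_{nl}-\delta_{jn}\delta_{ml}
-\delta_{jl}\delta_{mn}\big).
\]
So $U_{jl}$ is replaced by
\[
\frac\tau{10}\big(\delta_{jl}|X|^2-3X_jX_l\big)
+\tau\Big(\frac{\delta_{jl}|X|^2+2X_jX_l}{15}-\frac{\delta_{jl}}{6\Omega}\Big)
=\frac\tau6\,Y_{jl}(X).
\]
Furthermore, $[a(k),Z_l]=\frac i2\ep^2y_l(k)$ up to terms whose norm in the
integral in \eqref{Gamma} is $\Ow(\ep^3)$. With \eqref{Y} we obtain, uniformly in
$P$,
\begin{equation}\label{J}
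\al\,K(P)[e^{iP\cdot Z}\psi_0]=\big(J+o(1)\big)P^2,\qquad
J=\frac{\tau^2}{24M_1}+\frac14\langle y_1,\omega y_1\rangle .
\end{equation}

For $\varrho(\omega)=\frac4\mu(\omega^{-1}-t\omega)$ one finds
\[
\langle G_1,y_1\rangle=1,\qquad\tau=24tM_1/\mu,\qquad
\langle y_1,\omega y_1\rangle=16N^2/\mu^2 ,
\]
so that $J=1/\mu$ by \eqref{mu2}. This $\varrho$ is unbounded. Setting it to zero
near the origin and renormalizing gives bounded functions $\varrho$ with $J$
arbitrarily close to $1/\mu$. Hence \eqref{J} implies
$\liminf m(\al)/\al\ge\mu$.

Finally, for $f\in C_0^\infty(\R^3)$ take $\Psi(x)=f(x+Z)\psi_0$. Its Fourier
transform is $\hat f(P)\,e^{iP\cdot Z}\psi_0$, so \eqref{J} gives
\[
\al\,K[\Psi]=(J+o(1))\,\|\nabla f\|^2 .
\]
On the other hand $W[\Psi]=\langle\psi_0,w(Z)\psi_0\rangle$, where
$w(z)=\int W(x)|f(x+z)|^2dx$ is bounded and continuous. Since
$\|Z\psi_0\|=\Ow(\ep)$, we have $W[\Psi]\to W[f]$. By \eqref{var},
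\[
\limsup_{\al\to\infty}\al\lc(\al)\le J\,\|\nabla f\|^2/W[f].
\]
The infimum of the right-hand side over $f$ and $\varrho$ is at most
$\lambda_0/\mu$. Together with \eqref{lower}, this proves
Theorem~\ref{th3}.\qed

\begin{thebibliography}{HaSi}

\bibitem[BLV]{BLV} J.-M. Barbaroux, H. Linde, S. Vugalter, \emph{Quantitative
estimates on the enhanced binding for the Pauli--Fierz operator}, J. Math. Phys.
\textbf{46} (2005), 122103.

\bibitem[BV]{BV} R. D. Benguria, S. Vugalter, \emph{Binding threshold for the
Pauli--Fierz operator}, Lett. Math. Phys. \textbf{70} (2004), 249--257.

\bibitem[BSS]{BSS} V. Betz, T. Schmidt, M. Sellke, \emph{Enhanced binding for a
quantum particle coupled to scalar quantized field}, arXiv:2410.22569.

\bibitem[BS]{BS} M. Brooks, R. Seiringer, \emph{The Fr\"ohlich polaron at strong
coupling, Part II: Energy-momentum relation and effective mass},
arXiv:2211.03353.

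\bibitem[CEH]{CEH} I. Catto, P. Exner, Ch. Hainzl, \emph{Enhanced binding
revisited for a spinless particle in non-relativistic QED}, J. Math. Phys.
\textbf{45} (2004), 4174--4185.

\bibitem[CH]{CH} I. Catto, Ch. Hainzl, \emph{Self-energy of one electron in
non-relativistic QED}, J. Funct. Anal. \textbf{207} (2004), 68--110.

\bibitem[CVV]{CVV} T. Chen, V. Vougalter, S. A. Vugalter, \emph{The increase of
binding energy and enhanced binding in non-relativistic QED}, J. Math. Phys.
\textbf{44} (2003), 1961--1970.

\bibitem[Fu]{Fu} S. Futakuchi, \emph{The effective mass of the Pauli--Fierz
electron: a cutoff-independent lower bound and the breakdown of mass
renormalization}, arXiv:2610.34125.

\bibitem[GLL]{GLL} M. Griesemer, E. H. Lieb, M. Loss, \emph{Ground states in
non-relativistic quantum electrodynamics}, Invent. Math. \textbf{145} (2001),
557--595.

\bibitem[HVV]{HVV} Ch. Hainzl, V. Vougalter, S. A. Vugalter, \emph{Enhanced
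binding in non-relativistic QED}, Commun. Math. Phys. \textbf{233} (2003),
13--26.

\bibitem[HaSi]{HaSi} D. Hasler, O. Siebert, \emph{Ground states for
translationally invariant Pauli--Fierz models at zero momentum},
arXiv:2007.01250.

\bibitem[Hi]{Hi} F. Hiroshima, \emph{Fiber Hamiltonians in non-relativistic
quantum electrodynamics}, J. Funct. Anal. \textbf{252} (2007), 314--355.

\bibitem[HiSp]{HiSp} F. Hiroshima, H. Spohn, \emph{Enhanced binding through
coupling to a quantum field}, Ann. Henri Poincar\'e \textbf{2} (2001),
1159--1187.

\bibitem[HSS]{HSS} F. Hiroshima, H. Spohn, A. Suzuki, \emph{The no-binding
regime of the Pauli--Fierz model}, J. Math. Phys. \textbf{52} (2011), 062104.

\bibitem[KM]{KM} M. K\"onenberg, O. Matte, \emph{On enhanced binding and related
effects in the non- and semi-relativistic Pauli--Fierz models}, Commun. Math.
Phys. \textbf{323} (2013), 635--661.

\bibitem[Po]{Po} S. Polzer, \emph{Renewal approach for the energy-momentum
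relation of the Fr\"ohlich polaron}, arXiv:2206.14425.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[Si]{Si} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field
Theory}, Princeton University Press, 1974.

\end{thebibliography}

\end{document}
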